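# TWO-WEIGHT INEQUALITIES FOR FRACTIONAL INTEGRALS ON ARBITRARY METRIC SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Cuerva and Gatto showed that, on a metric space, the Hardy–Littlewood–Sobolev inequality for the fractional integral of a measure is equivalent to a growth condition on that measure. We solve the corresponding problem for two unrelated measures and all exponents $1<p,q<\infty$, in both strong and weak form, on every separable metric space. The conditions involve only balls. For $p\le q$ we obtain Sawyer's testing theorem with no doubling hypothesis of any kind. The constants depend only on $p$, $q$ and the exponent of the kernel, and their exponential growth in that exponent is unavoidable. The main tool is a pointwise comparison between the potential of a measure and a random dyadic model built from the measure itself.

## 1. Introduction

The boundedness of fractional integrals depends remarkably little on the geometry of the underlying space. Let $0<\alpha<n$ and, for a measure $\nu$ on a metric space $(\mathbb X,d)$, write

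$$I_\alpha\nu(x)=\int_{\mathbb X}\frac{d\nu(y)}{d(x,y)^{n-\alpha}}.$$

García-Cuerva and Gatto [GG] proved that, for $1<p<n/\alpha$ and $1/q=1/p-\alpha/n$, the operator $f\mapsto I_\alpha(f\mu)$ maps $L^p(\mu)$ into $L^q(\mu)$ exactly when

$$\mu(B(x,r))\le C_0r^n \tag{1.1}$$

for all balls; see also Kokilashvili and Meskhi [KM]. No doubling is required of the measure or of the space. For one measure and $q\le p$, see [V], [QV] and the references there.

The situation has been different for the general inequality

$$\|I_\alpha(f\sigma)\|_{L^q(\omega)}\le N\|f\|_{L^p(\sigma)}, \tag{1.2}$$

which includes the weighted and trace versions of that theorem. In Euclidean space, for $1<p\le q<\infty$, Sawyer [S1, S2] characterized (1.2) and its weak form by testing on characteristic functions of cubes. His theorem was extended to spaces of homogeneous type with additional structure in [WZ, SWZ, VW]. The most general version we know is due to Kairema [K]. It assumes that $\mathbb X$ is *geometrically doubling*, that is, every ball is covered by a bounded number of balls of half its radius, and its constants depend on that number.

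Without doubling there are partial results. Kalton and Verbitsky [KV] deduce (1.2) for $p=q$ from testing on balls together with an extra condition on the measures. Genebashvili, Gogatishvili and Kokilashvili [GGK] treat weak type inequalities on general spaces, but the strong type only on spaces of homogeneous type. For $1<q<p$, the dyadic model of (1.2) was settled by Tanaka [T] and by Hänninen, Hytönen and Li [HHL]. The usual passage from this model to $I_\alpha$ again needs geometric doubling.

Here we characterize (1.2) and its weak form for all $1<p,q<\infty$ on every separable metric space. The result applies, for instance, to measures on an infinite-dimensional Hilbert space. In Euclidean spaces, for fixed $n-\alpha$, its constants are independent of the dimension.

Section 2 contains the notation and two elementary lemmas.

In section 3 we show that the norm of $I_\alpha$ is comparable to the supremum of the norms of the dyadic operators lying below it. The dyadic sets are not fixed in advance: they are sampled from the measure $f\sigma$. We use the random partitions of [CKR, FRT] and the estimate for them due to Mendel and Naor [MN], which Naor and Tao [NT] applied to maximal inequalities. Such partitions behave well only at scales where the measure doubles. The point is that these scales carry a fixed proportion of the potential.

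The sets so obtained need not resemble balls. In section 4 we prove that testing on balls controls testing on all Borel sets.

Section 5 contains the main result, Theorem 5.1. Sawyer's theorem on arbitrary metric spaces is Corollary 5.2. For $p<q$, Theorem 5.3 gives explicit conditions, which reduce to (1.1) in the situation of [GG].

Finally, in section 6 we show that the constants must grow exponentially with $n-\alpha$, and we comment on quasi-metrics and on the range $q<1$.

## 2. The general setting. Basic facts

Throughout, $(\mathbb X,d)$ is a separable metric space and $\sigma,\omega$ are Borel measures that are finite on balls. Atoms are allowed. Balls are open and come with a centre and a radius, and $\kappa B(x,r)=B(x,\kappa r)$. We put

$$s=n-\alpha>0,\qquad c_s=1-2^{-s}.$$

The kernel $d(x,y)^{-s}$ equals $+\infty$ on the diagonal, and $0\cdot\infty=0$. Functions are nonnegative. The letter $C$ denotes constants depending **only on $p$ and $q$**.

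Unless otherwise stated, $1<p,q<\infty$. We set

$$\frac1\gamma=\max\Big(\frac1q-\frac1p,\,0\Big),\qquad a=\min(p,q),\qquad b=\min(p',q'),$$

so that $1/a=1/p+1/\gamma$ and $1/b=1/q'+1/\gamma$.

Let $N\in[0,\infty]$ be the best constant in (1.2), and $N_w$ the best constant when $L^q(\omega)$ is replaced by $L^{q,\infty}(\omega)$. By *duality* we mean the substitution $(p,q,\sigma,\omega)\mapsto(q',p',\omega,\sigma)$. It preserves $N$ and $\gamma$ and exchanges $a$ and $b$. Since $\int_EI_\alpha(f\sigma)\,d\omega=\int f\,I_\alpha(\chi_E\omega)\,d\sigma$, the usual description of $L^{q,\infty}$ by integrals over sets gives

$$N_w\le\sup_{0<\omega(E)<\infty}\frac{\|I_\alpha(\chi_E\omega)\|_{L^{p'}(\sigma)}}{\omega(E)^{1/q'}}\le q'N_w. \tag{2.1}$$

**Lemma 2.1.** *Let $\mathcal B$ be a family of balls which is finite, or whose radii belong to $\{2^k:k\le M\}$ for some $M$. There is a countable disjoint subfamily $\{B_i\}$ such that every $B\in\mathcal B$ meets some $B_i$ of radius at least that of $B$. In particular $B\subset 3B_i$.*

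**Proof.** Go through the radii in decreasing order. At each step add a maximal disjoint collection of balls of that radius which miss those already chosen. The result is countable by separability. $\square$

Separability also implies that any union of balls is the union of countably many of them. Its measure is therefore the supremum of the measures of the finite subunions.

Given a measure $\nu$ and a point $x$, write $\theta_k(x)=2^{-ks}\nu(B(x,2^k))$ for $k\in\mathbb Z$. We say that $k$ is *regular at $x$* if $\theta_k(x)>0$ and

$$\nu(B(x,2^{k+m}))\le 2^{m(s+1)}\nu(B(x,2^k))\qquad\text{for all integers } m\ge0. \tag{2.2}$$

**Lemma 2.2.** *For every finite measure $\nu$ and every $x$,*

$$c_s\sum_{k\in\mathbb Z}\theta_k(x)\le I_\alpha\nu(x)\le 2^{s+1}c_s\sum_{k\text{ regular at }x}\theta_k(x). \tag{2.3}$$

**Proof.** Summing a geometric series, we have

$$c_s\sum_{2^k>t}2^{-ks}\le t^{-s}\le 2^sc_s\sum_{2^k>t}2^{-ks},\qquad t\ge0. \tag{2.4}$$

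Hence $c_s\sum\theta_k\le I_\alpha\nu\le2^sc_s\sum\theta_k$. Since $\nu$ is finite, $2^{-j}\theta_j\to0$ as $j\to+\infty$. If $\theta_k>0$, choose $j\ge k$ maximizing $2^{-j}\theta_j$. Then $j$ is regular and $\theta_k\le2^{k-j}\theta_j$. Summing over $k$ gives $\sum_k\theta_k\le2\sum_{j\text{ regular}}\theta_j$. $\square$

## 3. Fractional integrals and dyadic kernels

**Definition 3.1.** A *dyadic kernel* is a function

$$L(x,y)=\sum_{Q\in\mathcal D}\lambda_Q\chi_Q(x)\chi_Q(y),\qquad\lambda_Q\ge0,$$

where $\mathcal D$ is a countable family of bounded Borel sets, any two of which are disjoint or nested. We write $L\nu(x)=\int L(x,y)\,d\nu(y)$, and we denote by $N(L)$ the best constant in (1.2) with $L$ in place of $I_\alpha$.

Let $\nu$ be a probability measure and $R>0$. Choose independently points $z_1,z_2,\dots$ with law $\nu$ and a number $\tau$ uniform in $[R/4,R/2]$. The disjoint sets

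$$B(z_i,\tau)\setminus\bigcup_{j<i}B(z_j,\tau),\qquad i\ge1,$$

will be called the *cells of size $R$*. Two points of one cell are at distance less than $R$. The next lemma is the estimate of [MN]; we include its proof.

**Lemma 3.2.** *Let $0<t\le R/8$ and $\nu(B(x,t))>0$. On an event of probability at least*

$$\left(\frac{\nu(B(x,t))}{\nu(B(x,R))}\right)^{8t/R},$$

*the ball $B(x,t)$ is contained in a single cell.*

**Proof.** Let $G$ be the event that the first $z_i$ lying in $B(x,\tau+t)$ belongs to $B(x,\tau-t)$. On $G$, the ball $B(x,t)$ is contained in $B(z_i,\tau)$ and misses $B(z_j,\tau)$ for $j<i$.

Put $h(r)=\log\nu(B(x,r))$. Given $\tau$, the probability of $G$ is $e^{h(\tau-t)-h(\tau+t)}$. By Jensen's inequality and the monotonicity of $h$,

$$\log\mathbb P(G)\ge-\frac4R\left(\int_{R/2-t}^{R/2+t}h-\int_{R/4-t}^{R/4+t}h\right)\ge-\frac{8t}{R}\big(h(R)-h(t)\big).\qquad\square$$

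**Theorem 3.3.** *For every finite measure $\nu$ there are random dyadic kernels $L_M\le d^{-s}$, $M\ge1$, such that for every $x\in\mathbb X$ and $0<q<\infty$*

$$I_\alpha\nu(x)\le2^{(12s+9)/\min(q,1)}\liminf_{M\to\infty}\big(\mathbb E\,[L_M\nu(x)^q]\big)^{1/q}.$$

**Proof.** We may assume that $\nu(\mathbb X)=1$. Construct cells of size $2^j$, independently for each $j\in\mathbb Z$. For $|k|\le M$, let $\mathcal D_k$ consist of the nonempty sets $P_k\cap P_{k+1}\cap\dots\cap P_M$, where $P_j$ is a cell of size $2^j$. Define

$$L_M(x,y)=c_s\sum_{|k|\le M}2^{-ks}\sum_{Q\in\mathcal D_k}\chi_Q(x)\chi_Q(y).$$

This is a dyadic kernel, jointly measurable in $x$, $y$ and the random parameters. By (2.4), $L_M\le d^{-s}$.

Fix $x$, and let $\mathcal R$ be the set of integers $k$ that are regular at $x$ and satisfy $|k+3|\le M$. For $k\in\mathcal R$, apply Lemma 3.2 with $t=2^k$ and $R=2^{k+m}$, for $3\le m\le M-k$. By (2.2) and independence, $B(x,2^k)$ lies in a single member of $\mathcal D_{k+3}$ on an event $G_k$ with

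$$\mathbb P(G_k)\ge\prod_{m\ge3}2^{-8(s+1)m2^{-m}}=2^{-8(s+1)}=:\varepsilon.$$

Consequently

$$L_M\nu(x)\ge Z:=2^{-3s}c_s\sum_{k\in\mathcal R}\theta_k(x)\chi_{G_k}.$$

Put $W_M=2^{-3s}c_s\sum_{k\in\mathcal R}\theta_k(x)<\infty$. Then $Z\le W_M$ and $\mathbb EZ\ge\varepsilon W_M$. It follows that $\mathbb EZ^q\ge\varepsilon^{\max(q,1)}W_M^q$, by Jensen's inequality if $q\ge1$ and from $Z^q\ge ZW_M^{q-1}$ if $q<1$. Finally, $\lim_M W_M\ge2^{-4s-1}I_\alpha\nu(x)$ by Lemma 2.2. $\square$

**Corollary 3.4.** *For $1\le p<\infty$ and $0<q<\infty$,*

$$\sup_LN(L)\le N\le2^{(12s+9)/\min(q,1)}\sup_LN(L),$$

*where $L$ ranges over the dyadic kernels with $L\le d^{-s}$.*

**Proof.** The first inequality is obvious. For the second it suffices to consider bounded $f$ with bounded support. Apply Theorem 3.3 to $\nu=f\sigma$, raise to the power $q$, integrate against $\omega$, and use Fatou's lemma and Tonelli's theorem. $\square$

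We return to $1<p,q<\infty$. The following dyadic estimate is a form of the results in [LSU, HHL]. We give the parallel stopping argument (see [H, HHL]) to make clear that it uses no geometry.

**Proposition 3.5.** *Let $L$ be a dyadic kernel and let $h,h_*$ be Borel functions such that, for all $Q\in\mathcal D$,*

$$\|L(\chi_Q\sigma)\|_{L^q(\omega)}\le\Big(\int_Qh^a\,d\sigma\Big)^{1/a},\qquad\|L(\chi_Q\omega)\|_{L^{p'}(\sigma)}\le\Big(\int_Qh_*^b\,d\omega\Big)^{1/b}.$$

*Then $N(L)\le C\big(\|h\|_{L^\gamma(\sigma)}+\|h_*\|_{L^\gamma(\omega)}\big)$.*

**Proof.** Let $f\in L^p(\sigma)$ and $g\in L^{q'}(\omega)$. We must estimate

$$\sum_{Q\in\mathcal D}\lambda_Q\int_Qf\,d\sigma\int_Qg\,d\omega. \tag{3.1}$$

We may assume that $\mathcal D$ is finite and that $\sigma(Q)\omega(Q)>0$ for all $Q\in\mathcal D$. Write $\langle\cdot\rangle_Q^\sigma$ and $\langle\cdot\rangle_Q^\omega$ for averages.

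Define $\mathcal F\subset\mathcal D$ as follows. It contains the maximal members of $\mathcal D$ and, together with each $F$, the maximal $Q\subset F$ for which $\langle f\rangle_Q^\sigma>2\langle f\rangle_F^\sigma$. These sets $Q$ occupy at most half of the $\sigma$-measure of $F$, and the remaining parts of the sets $F$ are pairwise disjoint. Doob's maximal inequality therefore gives

$$\sum_{F\in\mathcal F}\big(\langle\phi\rangle_F^\sigma\big)^u\sigma(F)\le2(u')^u\int\phi^u\,d\sigma,\qquad1<u<\infty, \tag{3.2}$$

for every $\phi\ge0$. If $\pi Q$ is the smallest member of $\mathcal F$ containing $Q$, then $\langle f\rangle^\sigma_Q\le2\langle f\rangle^\sigma_{\pi Q}$. Define $\mathcal G$ and $\pi_*$ in the same way from $g$ and $\omega$.

The sets $\pi Q$ and $\pi_*Q$ are nested. By duality it is enough to treat the terms of (3.1) with $\pi_*Q\subset\pi Q$. For such a term, $F=\pi Q$ and $G=\pi_*Q$ satisfy $\pi G=F$. Put

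$$g_F=\max_{G\in\mathcal G,\ \pi G=F}\langle g\rangle_G^\omega\,\chi_G,$$

an empty maximum being zero. The term is then at most $4\langle f\rangle_F^\sigma\lambda_Q\sigma(Q)\int_Qg_F\,d\omega$. Hence the sum of these terms is at most

$$4\sum_{F\in\mathcal F}\langle f\rangle_F^\sigma\,\|L(\chi_F\sigma)\|_{L^q(\omega)}\,\|g_F\|_{L^{q'}(\omega)}.$$

By (3.2) for $\mathcal G$,

$$\sum_F\|g_F\|_{L^{q'}(\omega)}^{q'}\le\sum_{G\in\mathcal G}\big(\langle g\rangle_G^\omega\big)^{q'}\omega(G)\le C\|g\|_{L^{q'}(\omega)}^{q'}.$$

It remains to bound the $\ell^q$ norm of the numbers

$$\langle f\rangle_F^\sigma\|L(\chi_F\sigma)\|_{L^q(\omega)}\le\Big[\langle f\rangle_F^\sigma\,\sigma(F)^{1/p}\Big]\Big[\big(\langle h^a\rangle_F^\sigma\big)^{1/a}\sigma(F)^{1/\gamma}\Big].$$

The first factor has $\ell^p$ norm at most $C\|f\|_{L^p(\sigma)}$, by (3.2). The second has $\ell^\gamma$ norm at most $C\|h\|_{L^\gamma(\sigma)}$: this is trivial if $\gamma=\infty$, and is (3.2) with $u=\gamma/a>1$ otherwise. Hölder's inequality bounds the product in $\ell^a$, and $a\le q$. $\square$

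## 4. From balls to arbitrary sets

**Definition 4.1.** The *testing functions* of the pair $(\sigma,\omega)$ are

$$T(y)=\sup_{B\ni y}\frac{1}{\sigma(3B)^{1/a}}\Big(\int_BI_\alpha(\chi_{3B}\sigma)^q\,d\omega\Big)^{1/q},$$

$$T^*(x)=\sup_{B\ni x}\frac{1}{\omega(3B)^{1/b}}\Big(\int_BI_\alpha(\chi_{3B}\omega)^{p'}\,d\sigma\Big)^{1/p'}.$$

The suprema are taken over balls, and $0/0=0$.

Both functions are lower semicontinuous, and duality exchanges them. For $q<p$ they are analogues of the abstract Wolff potentials of [HHL]. The use of $3B$ in the denominator follows the modified maximal function of [NTV]; see also [HLS].

**Theorem 4.2.** *For every Borel set $E$,*

$$\|I_\alpha(\chi_E\sigma)\|_{L^q(\omega)}\le C\,2^{6s}\Big(\int_ET^a\,d\sigma\Big)^{1/a}.$$

**Proof.** By monotone convergence we may assume that $E$ is bounded. Let $\nu=\chi_E\sigma$, and let $\theta_k$ and regularity refer to $\nu$. If $k$ is regular at $x$, put

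$$\delta(x,k)=\frac{\nu(B(x,2^k))}{\sigma(B(x,6\cdot2^k))}\in(0,1].$$

Fix integers $m\ge0$ and $M$. Let $\mathcal S$ be the set of pairs $(x,k)$ such that $k\le M$, $k$ is regular at $x$, and $2^{-m-1}<\delta(x,k)\le2^{-m}$. Apply Lemma 2.1 to the balls $B(x,2^k)$ with $(x,k)\in\mathcal S$. We obtain disjoint balls $B_i=B(x_i,r_i)$, with $r_i=2^{k_i}$ and $(x_i,k_i)\in\mathcal S$. Define the Borel function

$$v_{m,M}=\sup_i\ \chi_{2B_i}\,I_\alpha(\chi_{6B_i}\sigma),$$

which is zero if $\mathcal S$ is empty. We claim that, for every $x$,

$$c_s\sum_{l:\,(x,l)\in\mathcal S}\theta_l(x)\le2^{5s+3-m}\,v_{m,M}(x). \tag{4.1}$$

Suppose that the sum is not empty, and let $k$ be its largest index. The ball $B(x,2^k)$ meets some $B_i$ with $k_i\ge k$. Thus $x\in2B_i$, and all the indices in the sum satisfy $l\le k_i$.

If $l<k_i$, then $B(x,6\cdot2^l)\subset6B_i$, so that

$$\nu(B(x,2^l))\le2^{-m}\sigma\big(6B_i\cap B(x,2^{l+3})\big).$$

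By the first inequality in (2.3), applied to $\chi_{6B_i}\sigma$, these indices contribute at most $2^{3s-m}I_\alpha(\chi_{6B_i}\sigma)(x)$ to the left side of (4.1).

For $l=k_i$ we use the regularity of $k_i$ at $x_i$:

$$\nu(B(x,r_i))\le\nu(4B_i)\le2^{2s+2}\nu(B_i)\le2^{2s+2-m}\sigma(6B_i).$$

Since $d(x,y)<8r_i$ for $y\in6B_i$, this index contributes at most $2^{5s+2-m}I_\alpha(\chi_{6B_i}\sigma)(x)$. This proves (4.1).

Next we estimate $v_{m,M}$. The definition of $T$, applied to the ball $2B_i$, shows that for all $y\in B_i$

$$\Big(\int_{2B_i}I_\alpha(\chi_{6B_i}\sigma)^q\,d\omega\Big)^{a/q}\le\sigma(6B_i)\,T(y)^a.$$

Average over $y\in B_i$ with respect to $\nu$, and recall that $\sigma(6B_i)<2^{m+1}\nu(B_i)$. As $a\le q$ and the $B_i$ are disjoint, we get

$$\|v_{m,M}\|_{L^q(\omega)}^a\le\sum_i2^{m+1}\int_{B_i}T^a\,d\nu\le2^{m+1}\int_ET^a\,d\sigma. \tag{4.2}$$

By Lemma 2.2 and (4.1),

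$$I_\alpha\nu\le2^{6s+4}\liminf_{M\to\infty}\sum_{m\ge0}2^{-m}v_{m,M}.$$

We conclude by Fatou's lemma, Minkowski's inequality and (4.2). The series $\sum_m2^{-m+(m+1)/a}$ converges because $a>1$. $\square$

## 5. The two-weight Hardy–Littlewood–Sobolev theorem

We agree that $L^{\infty,\infty}=L^\infty$.

**Theorem 5.1.** *Let $\mathbb X$ be a separable metric space, let $\sigma,\omega$ be Borel measures finite on balls, and let $1<p,q<\infty$. Then*

$$C^{-1}\big(\|T\|_{L^\gamma(\sigma)}+\|T^*\|_{L^\gamma(\omega)}\big)\le N\le C\,2^{18s}\big(\|T\|_{L^\gamma(\sigma)}+\|T^*\|_{L^\gamma(\omega)}\big) \tag{5.1}$$

*and*

$$C^{-1}\|T^*\|_{L^{\gamma,\infty}(\omega)}\le N_w\le C\,2^{6s}\|T^*\|_{L^{\gamma,\infty}(\omega)}, \tag{5.2}$$

*where $C$ depends only on $p$ and $q$.*

**Proof.** We begin with the upper bounds. By Theorem 4.2 and its dual, every dyadic kernel $L\le d^{-s}$ satisfies the hypotheses of Proposition 3.5 with $h=C2^{6s}T$ and $h_*=C2^{6s}T^*$. Corollary 3.4 now gives the upper bound in (5.1).

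Since $b<\gamma$, the dual of Theorem 4.2 also gives

$$\|I_\alpha(\chi_E\omega)\|_{L^{p'}(\sigma)}\le C2^{6s}\Big(\int_E(T^*)^b\,d\omega\Big)^{1/b}\le C2^{6s}\|T^*\|_{L^{\gamma,\infty}(\omega)}\,\omega(E)^{1/q'}.$$

By (2.1), this is the upper bound in (5.2).

We turn to the lower bounds. If $p\le q$, then $a=p$ and $b=q'$. Testing on $\chi_{3B}$ and using (2.1), we find that $T\le N$ and $T^*\le q'N_w\le q'N$ everywhere.

Suppose then that $q<p$, so that $a=q$ and $b=p'$. For $\lambda>0$, the set $\{T>\lambda\}$ is the union of the balls $B$ satisfying

$$\lambda^q\sigma(3B)<\int_BI_\alpha(\chi_{3B}\sigma)^q\,d\omega.$$

Let $V$ be a finite union of such balls. Select disjoint ones $B_j$ by Lemma 2.1 and put $U=\bigcup_j3B_j$. Then $U$ is bounded, $V\subset U$, and

$$\lambda^q\sigma(U)\le\sum_j\int_{B_j}I_\alpha(\chi_{3B_j}\sigma)^q\,d\omega\le\|I_\alpha(\chi_U\sigma)\|_{L^q(\omega)}^q. \tag{5.3}$$

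Do this for $\lambda=2^k$, $|k|\le M$, obtaining sets $V_k\subset U_k$. Put

$$f=\sum_{|k|\le M}2^{k\gamma/p}\chi_{U_k},\qquad\Sigma=\sum_{|k|\le M}2^{k\gamma}\sigma(U_k)<\infty.$$

The coefficients of $f$ grow geometrically, so $\|f\|_{L^p(\sigma)}^p\le C\Sigma$. On the other hand, by $q>1$, (5.3) and the identity $q\gamma/p+q=\gamma$,

$$\|I_\alpha(f\sigma)\|_{L^q(\omega)}^q\ge\sum_{|k|\le M}2^{kq\gamma/p}\|I_\alpha(\chi_{U_k}\sigma)\|_{L^q(\omega)}^q\ge\Sigma.$$

Thus $\Sigma\le CN^q\Sigma^{q/p}$, that is, $\Sigma\le CN^\gamma$. Taking the supremum over the $V_k$ and over $M$ gives

$$\sum_{k\in\mathbb Z}2^{k\gamma}\sigma(\{T>2^k\})\le CN^\gamma.$$

Hence $\|T\|_{L^\gamma(\sigma)}\le CN$. The bound for $T^*$ follows by duality.

Finally, the dual of (5.3), combined with (2.1), reads

$$\lambda\,\omega(U)^{1/p'}\le q'N_w\,\omega(U)^{1/q'},$$

where now $U$ contains a given finite union of the balls that make up $\{T^*>\lambda\}$. Since $1/p'-1/q'=1/\gamma$, we obtain $\lambda\,\omega(\{T^*>\lambda\})^{1/\gamma}\le q'N_w$. $\square$

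For $p\le q$, consider Sawyer's constants

$$S=\sup_B\frac{\big(\int_BI_\alpha(\chi_B\sigma)^q\,d\omega\big)^{1/q}}{\sigma(B)^{1/p}},\qquad S^*=\sup_B\frac{\big(\int_BI_\alpha(\chi_B\omega)^{p'}\,d\sigma\big)^{1/p'}}{\omega(B)^{1/q'}}.$$

**Corollary 5.2.** *If $1<p\le q<\infty$, then*

$$\max(S,S^*)\le N\le C\,2^{18s}(S+S^*),\qquad S^*/q'\le N_w\le C\,2^{6s}S^*.$$

**Proof.** The lower bounds follow from testing on $\chi_B$, duality and (2.1). For the upper bounds, note that $T\le S$ and $T^*\le S^*$, and apply Theorem 5.1. $\square$

When $p<q$ the operator can be removed from the conditions. Put

$$A=\sup_{x\in\mathbb X,\ r>0}\omega(B(x,r))^{1/q}\Big(\int_{\mathbb X}\frac{d\sigma(y)}{(r+d(x,y))^{sp'}}\Big)^{1/p'},$$

and let $A^*$ be the dual quantity. Conditions of this kind, and their relation to the weak type, are known from [GGK]. What is new in the next theorem is the strong type without doubling.

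**Theorem 5.3.** *If $1<p<q<\infty$, then*

$$A\le N_w\le C\,7^sA,\qquad\max(A,A^*)\le N\le C\,2^{21s}(A+A^*).$$

**Proof.** The second assertion follows from the first, its dual and Corollary 5.2.

To see that $A\le N_w$, take $f=(r+d(x,\cdot))^{-s(p'-1)}\chi_{B(x,R)}$. On $B(x,r)$ we have $I_\alpha(f\sigma)\ge\|f\|_{L^p(\sigma)}^p$. Apply the weak type inequality and let $R\to\infty$.

For the converse we use a Hedberg-type argument. Assume that $A<\infty$ and $\|f\|_{L^p(\sigma)}=1$, and set

$$\mathcal M(x)=\sup_{B\ni x,\ \omega(3B)>0}\frac1{\omega(3B)}\int_Bf^p\,d\sigma.$$

By Lemma 2.1, $\omega(\{\mathcal M>\lambda\})\le1/\lambda$. Since $A<\infty$, the measures $\sigma$ and $\omega$ have no common atom. Hence $\omega$-almost every $x$ lies in the support of $\omega$ and satisfies $\sigma(\{x\})=0$. Fix such an $x$. The intervals

$$J_j=\{t>0:2^j\le\omega(B(x,6t))<2^{j+1}\},\qquad j\in\mathbb Z,$$

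cover $(0,\infty)$. If $t_1\le t_2$ belong to $J_j$, Hölder's inequality gives

$$\begin{aligned}\int_{t_1\le d(x,y)\le t_2}\frac{f(y)\,d\sigma(y)}{d(x,y)^s}&\le\Big(\int_{B(x,2t_2)}f^p\,d\sigma\Big)^{1/p}\,7^s\Big(\int\frac{d\sigma(y)}{(6t_1+d(x,y))^{sp'}}\Big)^{1/p'}\\&\le7^sA\,2^{-j/q}\min\big(1,2^{j+1}\mathcal M(x)\big)^{1/p}.\end{aligned}$$

Let $[t_1,t_2]$ exhaust $J_j$ and sum over $j$. Since $p<q$, we obtain $I_\alpha(f\sigma)(x)\le C\,7^sA\,\mathcal M(x)^{1/q}$. The weak type inequality follows. $\square$

To recover the theorem of [GG], take $\sigma=\omega=\mu$ and $1/q=1/p-\alpha/n$, so that $s=n/p'+n/q$. Under (1.1), a decomposition into annuli shows that $A$ and $A^*$ are finite. Conversely, $A\ge(2r)^{-s}\mu(B(x,r))^{s/n}$ for every ball, so that $A<\infty$ implies (1.1).

The choice $\sigma=v^{1-p'}\mu$, $\omega=u\mu$ gives necessary and sufficient conditions for the fractional integral of $\mu$ to map $L^p(v\mu)$ into $L^q(u\mu)$.

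## 6. The size of the constants. Final remarks

The factor $2^{18s}$ in Theorem 5.1 and Corollary 5.2 cannot be replaced by a subexponential function of $s$.

**Proposition 6.1.** *Let $p=q=2$ and $2^s=D^{3/2}$, where $D\ge2$ is an integer. There are a finite metric space and measures $\sigma,\omega$ on it with*

$$N\ge\tfrac16\,2^{s/3}(S+S^*)>0.$$

**Proof.** Let $\mathbb X=Y\cup Z\cup\{y_0,z_0\}$ be a disjoint union, where $Y$ and $Z$ have $D$ points each. Put $d(y,z)=1$ for $y\in Y$, $z\in Z$, and let all other distances between distinct points be $2$. Let $\sigma$ be counting measure on $Y$ plus a mass $D^2$ at $y_0$. Let $\omega$ be counting measure on $Z$ plus a mass $D^2$ at $z_0$. Taking $f=\chi_Y$ shows that $N\ge D$.

The balls are the single points, the sets $\{z\}\cup Y$ and $\{y\}\cup Z$ with $z\in Z$, $y\in Y$, and $\mathbb X$. The quotient

$$\frac1{\sigma(B)}\int_BI_\alpha(\chi_B\sigma)^2\,d\omega$$

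equals $0$ for single points and $D$ for the next two kinds of balls. For $B=\mathbb X$ it is at most $8D$, because $I_\alpha\sigma\le2D$ on $Z$, $I_\alpha\sigma(z_0)\le2D^{1/2}$ and $\sigma(\mathbb X)\ge D^2$. By symmetry, $S=S^*\le\sqrt{8D}$. Since $\sqrt D=2^{s/3}$, the result follows. $\square$

**Remark 6.2.** Theorem 4.2 remains true if $3B$ is replaced, in the definition of $T$, by any Borel set $B^*$ with $3B\subset B^*\subset\kappa B$. The constant then depends on $p,q,s,\kappa$. In the proof, use $B(x,2^{k+1})^*$ in the denominator of $\delta(x,k)$, and $(2B_i)^*$ in place of $6B_i$. The indices with $\kappa2^{l+1}\le4r_i$ are treated like the indices $l<k_i$. The remaining ones, at most $\log_2\kappa$ in number, are treated like $l=k_i$.

Now let $\varrho$ be a Borel quasi-distance with separable topology. By [MS], $\varrho$ is comparable to $d^s$ for some distance $d$ and some $s>0$. Choosing each $B^*$ to be a $\varrho$-ball, we see that Corollary 5.2 holds for the kernel $1/\varrho$ and testing on $\varrho$-balls. The constants depend only on $p$, $q$ and the quasi-triangle constant of $\varrho$.

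**Remark 6.3.** For $q=1$, duality gives $N=\|I_\alpha\omega\|_{L^{p'}(\sigma)}$. For $0<q<1$, Corollary 3.4 reduces (1.2) on any separable metric space to the dyadic problem studied by Hänninen and Verbitsky [HV]. We do not obtain a criterion in terms of balls in that range.

## References

[CKR] G. Calinescu, H. Karloff and Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005).

[FRT] J. Fakcharoenphol, S. Rao and K. Talwar, *A tight bound on approximating arbitrary metrics by tree metrics*, J. Comput. System Sci. 69 (2004).

[GG] J. García-Cuerva and A. E. Gatto, *Boundedness properties of fractional integral operators associated to non-doubling measures*, Studia Math. 162 (2004).

[GGK] I. Genebashvili, A. Gogatishvili and V. Kokilashvili, *Solution of two-weight problems for integral transforms with positive kernels*, Georgian Math. J. 3 (1996).

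[H] T. Hytönen, *The $A_2$ theorem: remarks and complements*, Contemp. Math. 612 (2014).

[HHL] T. Hänninen, T. Hytönen and K. Li, *Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$*, arXiv:1412.2593.

[HLS] T. Hytönen, K. Li and E. Sawyer, *Restricted testing for positive operators*, arXiv:1809.04873.

[HV] T. Hänninen and I. Verbitsky, *Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\le p<\infty$*, arXiv:1706.08657.

[K] A. Kairema, *Two-weight norm inequalities for potential type and maximal operators in a metric space*, arXiv:1105.2661.

[KM] V. Kokilashvili and A. Meskhi, *Fractional integrals on measure spaces*, Fract. Calc. Appl. Anal. 4 (2001).

[KV] N. Kalton and I. Verbitsky, *Nonlinear equations and weighted norm inequalities*, Trans. Amer. Math. Soc. 351 (1999).

[LSU] M. Lacey, E. Sawyer and I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437.

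[MN] M. Mendel and A. Naor, *Ramsey partitions and proximity data structures*, J. Eur. Math. Soc. 9 (2007).

[MS] R. Macías and C. Segovia, *Lipschitz functions on spaces of homogeneous type*, Adv. Math. 33 (1979).

[NT] A. Naor and T. Tao, *Random martingales and localization of maximal inequalities*, J. Funct. Anal. 259 (2010).

[NTV] F. Nazarov, S. Treil and A. Volberg, *Weak type estimates and Cotlar inequalities for Calderón–Zygmund operators on nonhomogeneous spaces*, Internat. Math. Res. Notices (1998).

[QV] S. Quinn and I. Verbitsky, *A sublinear version of Schur's lemma and elliptic PDE*, arXiv:1702.02682.

[S1] E. Sawyer, *A two weight weak type inequality for fractional integrals*, Trans. Amer. Math. Soc. 281 (1984).

[S2] E. Sawyer, *A characterization of two weight norm inequalities for fractional and Poisson integrals*, Trans. Amer. Math. Soc. 308 (1988).

[SWZ] E. Sawyer, R. Wheeden and S. Zhao, *Weighted norm inequalities for operators of potential type and fractional maximal functions*, Potential Anal. 5 (1996).

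[T] H. Tanaka, *A characterization of two weight trace inequalities for positive dyadic operators in the upper triangle case*, arXiv:1302.4164.

[V] I. Verbitsky, *Sublinear equations and Schur's test for integral operators*, in *50 Years with Hardy Spaces*, Birkhäuser, 2018.

[VW] I. Verbitsky and R. Wheeden, *Weighted norm inequalities for integral operators*, Trans. Amer. Math. Soc. 350 (1998).

[WZ] R. Wheeden and S. Zhao, *Weak type estimates for operators of potential type*, Studia Math. 119 (1996).
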